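\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cO{{\mathcal O}}
\def\mm{{\mathfrak m}}
\def\rto{\dashrightarrow}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\newcommand{\head}[1]{\begin{center}{\sf #1}\end{center}}

\begin{document}

\title{Covering Rational Varieties with Two Parametrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
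Let $\cP$ be a rational parametrization of a variety $\cS$ of dimension $n$ over a field of characteristic zero, with arbitrary base points and singularities. We construct two birational reparametrizations of $\cP$ whose images cover $\cS$. If $\cP$ is birational, they also produce every smooth rational point of $\cS$ from rational parameter values. In addition, one change of parameters, of degree $2$ for surfaces and $n+1$ in general, makes $\cP$ surjective. The number two, and the degree for surfaces, are optimal.
\end{abstract}

\section{Introduction}\label{sec-intro}

A rational parametrization describes only a dense subset of a variety. Whatever lies outside its image is lost when the parametrization is used to plot the variety, to intersect it with another one, or to list its rational points. Singularities can be lost in this way too. P\'erez-D\'{\i}az, Sendra and Villarino \cite{PSV} compute the singular points of a rational surface, with their multiplicities, from a parametrization that need not be proper (i.e., birational). In the presence of base points their algorithm finds only the singularities in the image. They point out that a normal (i.e., surjective) reparametrization would remove this limitation, and they leave that problem aside.

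The problem goes back to Gao and Chou \cite{GC} and to Bajaj and Royappa \cite{BR}; see also \cite{PSV0}. A parametrization that is both proper and normal does not exist in general \cite{CSSV1}. One must therefore allow several proper parametrizations, or a single improper one.

In the first direction, finitely many proper parametrizations suffice by \cite{BHSV}. For surfaces over an algebraically closed field, two suffice in the affine ruled case \cite{SSV}. Under a hypothesis on the base points, Caravantes, Sendra, Sevilla and Villarino \cite{CSSV2} cover affine surfaces with two parametrizations and projective surfaces with three. They leave open whether three is optimal. In \cite{CSSV3} they cover every smooth projective complex rational surface with three affine planes. In the second direction, Arzhantsev, Kaliman and Zaidenberg \cite{AKZ}, using theorems of Forstneri\v{c} and Kusakabe, show that a complete unirational variety of dimension $n$ is the image of a morphism from $\A^{n+1}$, and from $\A^n$ over $\mathbb C$. Their result does not bound the degree of the map.

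In this paper we treat both questions in every dimension, with no hypothesis on the base points and without extending the ground field.

\medskip
\noindent\underline{\sf Problem statement}
\begin{itemize}
\item Given a parametrization, that is, a dominant rational map $\cP:\A^n\rto\cS$ to a quasi-projective variety of dimension $n\geq1$, over a field $k$ of characteristic zero.
\item Cover $\cS$ with as few birational reparametrizations of $\cP$ as possible, and with one reparametrization of small degree.
\end{itemize}

The degree of a map always means the number of points in its general fibre. Compositions are taken on their largest domain of definition, that is, after cancelling common factors. We write $\Img(\cP)\subset\cS(\bar k)$ for the set of values of $\cP$.

\begin{theorem}\label{th-two} {\sf (Two parametrizations)}
There are birational maps $\tau_1,\tau_2:\A^n\rto\A^n$, defined over $k$, such that
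\[ \cS(\bar k)=\Img(\cP\circ\tau_1)\cup\Img(\cP\circ\tau_2). \]
If $\cP$ is proper then, in addition, for every field $L\supset k$, each smooth $L$-point of $\cS$ is the value of $\cP\circ\tau_1$ or of $\cP\circ\tau_2$ at a point of $L^n$.
\end{theorem}

\begin{theorem}\label{th-normal} {\sf (Normal reparametrization)}
There is a dominant map $\rho:\A^n\rto\A^n$, defined over $k$, such that $\Img(\cP\circ\rho)=\cS(\bar k)$. Its degree is $2$ if $n\leq2$, and $n+1$ if $n\geq3$.
\end{theorem}

Theorem \ref{th-two} answers the question of \cite{CSSV2}, and it shows that the answer does not depend on the dimension. By Lemma \ref{lem-lower}, the least number of proper parametrizations covering a normal projective rational variety is exactly two. For comparison, a cover of a projective variety by affine open sets needs at least $n+1$ members. The theorem also says that all the rational points, and all the real points, of a smooth $\mathbb Q$-rational variety are given by two birational formulas.

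Theorem \ref{th-normal} is optimal for surfaces, and it removes the limitation in \cite{PSV} (see Corollary \ref{cor-sing}). We do not know whether degree $2$ suffices for $n\geq3$. Unlike the maps of \cite{AKZ,CSSV3}, ours may have affine base points.

The idea is as follows. A missing subvariety can be recovered by a Cremona transformation, at the price of losing a hypersurface. In codimension at least two this loss can be made harmless by general position. For a missing divisor it cannot, since the lost hypersurface meets the divisor again. We break this circle by contracting all the missing divisors to a single point of the parameter space, and by allowing only changes of parameters that are tangent to the identity at that point.

Several tools are borrowed. Affine modifications along a general projection come from Gromov \cite{Gromov}; see also \cite{BHSV,BB,CSSV2}. Shears fixing a set of codimension two come from \cite{Gromov,Winkelmann}, and Kleiman's transversality argument for such automorphisms is in \cite{AFKKZ}. Section \ref{sec-first} is an analogue of Noether's classical reduction of plane base points to ordinary ones. Preserving regularity under a small perturbation, as in Lemma \ref{lem-freeze}, is also a key step in Banecki's work on retract rational varieties \cite{Banecki}.

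Section \ref{sec-notation} fixes the notation and reduces the problem to smooth projective varieties. Section \ref{sec-covering} shows how to cover sets of codimension at least two. Sections \ref{sec-first} and \ref{sec-second} construct the two parametrizations of Theorem \ref{th-two}, and Section \ref{sec-normal} proves Theorem \ref{th-normal}. Section \ref{sec-example} collects the steps and works out an example.

\section{Notation, general assumptions and strategy}\label{sec-notation}

Varieties and maps are defined over $k$. Unless we say otherwise, points are scheme-theoretic. Thus a point $p$ has a residue field $k(p)$ and a closure $\bar p$, whose codimension is denoted by $\codim p$. A {\sf general} choice is a $k$-point in a suitable dense open subset of an affine space of parameters. This open set may be defined over an extension of $k$; it still has $k$-points, because $k$ is infinite.

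\begin{definition}
A rational map $\varphi:Z\rto X$ {\sf attains} $p\in X$ if there is $z\in\dom\varphi$ with $\varphi(z)=p$ and $k(z)=k(p)$.
\end{definition}

An {\sf $L$-arc} is an $L((\tau))$-point. On a projective variety it extends to $L[[\tau]]$, and the image of the closed point is its {\sf centre}. Centres of arcs in $\A^n$ are taken in $\PP^n$. An {\sf arc at $p$} is a $k(p)$-arc whose value at $\tau=0$ is the canonical $k(p)$-point $p$. We use four standard facts.

\begin{itemize}
\item[(A1)] At a regular point $p$ there is an arc lying in any given dense open set. Indeed, write $\widehat\cO_p=k(p)[[z_1,\ldots,z_c]]$ and put $z_i=a_i\tau$ with general $a_i$. Along this arc, the order of a given nonzero function is its multiplicity at $p$.
\item[(A2)] (Lang--Nishimura) If a proper morphism attains $p$, it attains every regular point of $\bar p$. This follows from (A1) and the valuative criterion.
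\item[(A3)] Let $\gamma$ be an arc in $\dom\varphi$ with centre $\xi$. If $z\in\bar\xi\cap\dom\varphi$, then $\varphi(z)$ lies in the closure of the centre of $\varphi(\gamma)$.
\item[(A4)] An arc on a smooth variety can be moved into any dense open set by an arbitrarily small $\tau$-adic perturbation.
\end{itemize}

The lower bounds are immediate.

\begin{lemma}\label{lem-lower}
If $\cS$ is a normal projective variety, no birational map $\varphi:\A^n\rto\cS$ is surjective.
\end{lemma}
\begin{proof}
The first coordinate $t_1$ is a nonconstant function on $\cS$, so it has a pole along a prime divisor $T$. If $\varphi(z)$ were the generic point of $T$, then $\cO_{\A^n,z}$ would dominate the valuation ring $\cO_{\cS,T}$, and hence be equal to it. But $t_1\in\cO_{\A^n,z}$.
\end{proof}

\head{General assumption}

By resolution of singularities \cite{Hironaka}, there is a smooth projective variety $X$, birational to $\A^n$, on which $\cP$ becomes a surjective morphism to a projective closure of $\cS$. If $\cP$ is proper, this morphism attains every smooth point of $\cS$, by (A2). So it suffices to find
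\begin{itemize}
\item two birational maps $\cP_1,\cP_2:\A^n\rto X$ such that each point of $X$ is attained by one of them, and
\item a surjective map $\A^n\rto X$ of the degree stated in Theorem \ref{th-normal}.
\end{itemize}
If $n=1$, then $X=\PP^1$ and we take $s$, $1/s$ and $2s/(s^2-1)$, respectively. From now on $n\geq2$, and $X$ is smooth, projective and $k$-rational.

\head{Strategy}

\begin{enumerate}
\item We choose $\cP_1$ so that every divisor it misses is obtained by one blow-up of codimension two.
\item We show that all the points missed by $\cP_1$ are attained by the exceptional divisor $E$ of such a blow-up.
\item We split $E$ into an open part, covered by a standard chart of the blow-up, and a closed part. We find birational coordinates that send the open part to the origin and are unbounded near each point of the closed part.
\item We cover the closed part by a change of parameters tangent to the identity at the origin. This does not disturb the open part, and it gives $\cP_2$.
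\end{enumerate}

\section{The covering lemma}\label{sec-covering}

We first describe when a hypersurface of parameter values can be given up at no cost.

\begin{definition}
A {\sf family} is a morphism $\Gamma\to R$, where $\Gamma\subset\A^n$ is locally closed. It is {\sf abundant} if $R$ has a finite stratification such that, over each stratum of dimension $d$, every geometric fibre has at least $d+1$ points.
\end{definition}

Abundant families are surjective. A surjective family with infinite fibres is abundant, and so is a closed point mapped to itself.

\begin{lemma}\label{lem-position} {\sf (General position)}
Let $V\subset\A^n$ be closed of codimension at least two, possibly empty, and let $Z\subset\A^n$ be a hypersurface. Let $\Gamma_i\to R_i$ be finitely many abundant families disjoint from $V$. There is an automorphism $\alpha$ of $\A^n$, congruent to the identity modulo $I_V^2$, such that all the families $\Gamma_i\setminus\alpha(Z)\to R_i$ are abundant.
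\end{lemma}
\begin{proof}
Let $O_r$ be the variety of $r$-tuples of distinct points of $\A^n\setminus V$. Consider the one-parameter groups of shears $x\mapsto x+t\,g(x)e$, where $e\in k^n$ and $g\in I_V^2$ is invariant under translation by $e$. Fix a geometric point of $O_r$. For general $e$, the projection along $e$ sends its entries to distinct points outside the closure of the image of $V$. By interpolation, the vector fields of the shears span the tangent space of $O_r$ at that point. By noetherianity, finitely many shears $\sigma_1,\ldots,\sigma_s$ suffice at all points, for all $r$ up to any given bound.

Put $\mu_t=\sigma_1(t_1)\cdots\sigma_s(t_s)$. For each $z\in O_r$, the map $t\mapsto\mu_t(z)$ is submersive outside a proper closed subset of $\A^s$. Take $m>\dim O_r$, and put $\alpha_T=\mu_{t^m}\cdots\mu_{t^1}$ for $T=(t^1,\ldots,t^m)\in\A^{sm}$. If $T\mapsto\alpha_T(z)$ is not submersive at $T$, then each $t^j$ lies in a proper closed set determined by $z,t^1,\ldots,t^{j-1}$. Such pairs $(T,z)$ form a set of dimension at most $sm-m+\dim O_r<sm$. Hence $T\mapsto\alpha_T(z)$ is submersive on a dense open set that does not depend on $z$. Counting dimensions, for constructible $A,B\subset O_r$ and general $T$ we get
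\begin{equation}\label{eq-kleiman}
\dim\bigl(A\cap\alpha_T^{-1}(B)\bigr)\leq\dim A-\codim B.
\end{equation}

Now take a stratum of some $R_i$, of dimension $d$, and put $r=d+1$. The tuples in $O_r$ contained in one fibre of $\Gamma_i$ over the stratum map onto the stratum. Choose a constructible set $A$ of such tuples, of dimension $d$, that still maps onto it. The tuples with at least $r-j$ entries in $Z$ have codimension at least $r-j$. Let $\alpha=\alpha_T^{-1}$. By (\ref{eq-kleiman}), for $0\leq j\leq d$, the points of the stratum with at most $j$ preimages outside $\alpha(Z)$ form a set of dimension at most $j-1$, empty if $j=0$. Refining the stratification by the number of preimages gives abundance. A general $T$ works for all the strata at once.
\end{proof}

\begin{lemma}\label{lem-point} {\sf (Attaining one point)}
Let $\varphi:\A^n\rto X$ be birational, and let $\gamma$ be an arc in $\dom\varphi$ such that $\varphi(\gamma)$ is an arc at $p$. Let $V$ be the closure of the centre of $\gamma$, and let $\Gamma_i\to R_i$ be finitely many abundant families disjoint from $V$. There are a birational map $\theta:\A^n\rto\A^n$ and a dense open set $U$, on which $\theta^{-1}$ is an open immersion, such that:
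\begin{enumerate}
\item the families $\Gamma_i\cap U\to R_i$ are abundant;
\item $\varphi\theta$ attains $p$;
\item if $r=\codim p-1\geq1$, then $\dom(\varphi\theta)$ contains a locally closed subvariety $R\times\A^r$ on which $\varphi\theta$ is the projection onto a smooth dense open subset $R$ of $\bar p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We compose several changes of parameters. After each one, we pull back $\gamma$ and the remaining parts of the families. By (A3), these stay disjoint from the closure of the new centre.

\medskip\noindent{\sf [Centre at infinity]}
Apply Lemma \ref{lem-position} with the empty closed set and $Z=\{x_1\cdots x_n=0\}$. After composing with $\alpha$, we may assume that the families avoid $Z$. Let $x_j$ have the largest pole along $\gamma$. The involution $x_j\mapsto1/x_j$, $x_i\mapsto x_i/x_j$ $(i\neq j)$ is an automorphism of $\A^n\setminus Z$, and it brings the centre into $\A^n$.

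\medskip\noindent{\sf [Centre at a base point]}
Suppose that the centre $\xi$ lies in $\A^n\setminus\dom\varphi$. Then $d=\dim V\leq n-2$, and $\mu=\ord_\gamma\mm_\xi$ is finite and positive. Take general linear coordinates $(x,y)\in\A^{d+1}\times\A^{n-d-1}$. Then $V$ projects birationally onto a hypersurface $f(x)=0$, and
\[ \mm_\xi=(f,\;y_1-g_1(x),\;\ldots,\;y_{n-d-1}-g_{n-d-1}(x)),\qquad g_j\in k[x]_{(f)}. \]
The leading term of $\gamma$ is a nonzero normal vector to $V$. For general coordinates it is not annihilated by $df$, so $\ord_\gamma f=\mu$. Put
\[ \beta(x,y)=(x,\;g(x)+f(x)y). \]
This is an automorphism outside the hypersurface $Z$ defined by $f$ and the denominators of the $g_j$. Take $\alpha$ from Lemma \ref{lem-position}, and replace $\varphi$ by $\varphi\alpha\beta$.

Since $\alpha$ is the identity modulo $I_V^2$, the arc $\alpha^{-1}\gamma$ has centre $\xi$, and both $f$ and $\mm_\xi$ have order $\mu$ along it. Hence the elements of $k[x]_{(f)}[y]$ have no poles along $\gamma'=\beta^{-1}\alpha^{-1}\gamma$. Write $\varphi=(F_0:\cdots:F_\ell)$ with coprime polynomials. All the $F_i$ lie in $\mm_\xi$, so all the $F_i\circ\alpha\beta$ are divisible by $f$ in the factorial ring $k[x]_{(f)}[y]$. After we cancel their common factor, the nonnegative integer $\min_i\ord_\gamma F_i$ has dropped by at least $\mu$.

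\medskip\noindent{\sf [Centre in the domain]}
After finitely many steps, therefore, $\xi\in\dom\varphi$. Then $\varphi(\xi)=p$ and $k(p)\subset k(\xi)\subset k(p)$, so $p$ is attained. If $\codim p\geq2$, compose once more with a map $\alpha\beta$ constructed as above for $V=\bar\xi$; the arc is no longer needed. On a dense open subset of the base, this map projects the cylinder $\{f=0\}\times\A^r$ onto $V$. This gives (3).
\end{proof}

\begin{lemma}\label{lem-covering} {\sf (The covering lemma)}
Let $W$ be smooth and projective, let $\chi:W\rto\A^n$ be birational, and let $\Omega\subset\A^n$ be dense and open. Let $N\subset W$ be closed of codimension at least two. Suppose that at each $p\in N$ there is an arc in $\dom\chi$ along which some coordinate of $\chi$ has a pole. Then there is a birational map $\theta:\A^n\rto\A^n$ such that
\begin{enumerate}
\item $\theta$ is regular at the origin and congruent to the identity modulo $\mm_0^2$;
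\item the restriction of $\chi^{-1}\theta$ to $\Omega$ attains every point of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct inductively a birational map $\theta$, a $k$-point $o$ at which $\theta$ is a local isomorphism with $\theta(o)=0$, and a closed set $N'\subset N$. We also keep surjective families $\Gamma_i\to R_i$, given by $\chi^{-1}\theta$, with $\bigcup R_i=N\setminus N'$ and with $\Gamma_i$ open in $R_i\times\A^{r_i}$, $r_i\geq1$. At the start $\theta$ is the identity, $o=0$ and $N'=N$.

Let $p$ be the generic point of a component of $N'$. By (A4), we may assume that the given arc at $p$ lies where $\theta^{-1}\chi$ is an open immersion. Let $\gamma$ be its image, and let $V$ be the closure of the centre of $\gamma$. The centre of $\theta(\gamma)$ is at infinity, so $o\notin V$ by (A3). Since $R_i\cap\bar p=\emptyset$, (A3) also gives $\Gamma_i\cap V=\emptyset$. Apply Lemma \ref{lem-point} to $\chi^{-1}\theta$, with the families $\Gamma_i$ and $\{o\}$. We obtain a new family over an open neighbourhood of $p$ in $N'$, and we remove this neighbourhood from $N'$. By noetherian induction we reach $N'=\emptyset$.

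After an affine change of parameters, $o=0$ and (1) holds. Remove the origin from the families. Apply Lemma \ref{lem-position} with $V=\{0\}$ and $Z\supset\A^n\setminus\Omega$, and replace $\theta$ by $\theta\alpha$. Then (1) still holds, and each $\Gamma_i\cap\Omega\to R_i$ is surjective. Its fibre over $p$ is a nonempty open subset of an affine space over $k(p)$, so it has a $k(p)$-point.
\end{proof}

\section{Computing the first parametrization}\label{sec-first}

In this section the parameter space is $Y=\PP^{n-1}\times\PP^1$, with coordinates $(x,t)$ and first projection $\pi$. For a birational map $\varphi:Y\rto X$, let $B=Y\setminus\dom\varphi$; it has codimension at least two. For a point $\xi$ of codimension two, let $\ell_\xi\simeq\PP^1_{k(\xi)}$ be the exceptional line of the blow-up of $\cO_{Y,\xi}$, and let $\ord_\xi$ be its valuation.

\begin{definition}\label{def-ordinary}
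A point $\xi\in Y$ of codimension two is {\sf ordinary} if
\begin{enumerate}
\item the lift of $\varphi$ to the blow-up is regular along $\ell_\xi$, and
\item some $k(\xi)$-point of $\ell_\xi$ lies on the strict transform of a hypersurface contracted by $\varphi$.
\end{enumerate}
A prime divisor $T\subset X$ is {\sf visible} if the centre of $\ord_T$ on $Y$ has codimension one. It is {\sf tame} if $\ord_T=\ord_\xi$ for an ordinary point $\xi$. In the remaining cases it is {\sf wild}.
\end{definition}

Both conditions depend only on $\varphi$ near $\xi$. The second will be used only for surfaces. There are finitely many divisors that are not visible, and their centres lie in $B$.

\begin{proposition}\label{prop-first}
There are a birational map $\varphi:Y\rto X$ without wild divisors and an open set $\A^n\subset Y$ containing the centres of all the visible divisors.
\end{proposition}

The proof uses two kinds of birational maps $\sigma:Y\rto Y$. Applying $\sigma$ means replacing $\varphi$ by $\varphi\sigma^{-1}$.

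\head{Part I: twists}

For general homogeneous coordinates on $\PP^{n-1}$ and general $c_0,\ldots,c_{n-1}\in k$, we call
\[ \sigma(x,t)=\bigl(((t-c_0)x_0:\cdots:(t-c_{n-1})x_{n-1}),\;t\bigr) \]
a {\sf general twist}. It is an isomorphism outside the hypersurfaces $t=c_i$, and in particular near any finite set of points given in advance. We identify such points with their images.

\begin{lemma}\label{lem-twist}
Fix finitely many points $\xi\in B$. After a general twist, the following hold.
\begin{enumerate}
\item The valuation of the old hypersurface $t=c_i$ is $\ord_{\zeta_i}$, where $\zeta_i$ is the generic point of $\{t=c_i,\,x_i=0\}$. The point $\zeta_i$ is ordinary, and the new hypersurface $t=c_i$ is contracted by $\varphi$.
\item The geometric fibre of $\pi$ through each $\xi$ meets the new base locus only at $\xi$. Its tangent direction at $\xi$ avoids any proper closed set of directions given in advance.
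\end{enumerate}
\end{lemma}
\begin{proof}
(1) The inverse of $\sigma$ divides $x_i$ by $t-c_i$. Near $t=c_i$ its base ideal is $(x_i,t-c_i)$. It contracts the hypersurface $t=c_i$ to $(e_i,c_i)$, where $e_i$ is the $i$-th coordinate point. Its lift maps $\ell_{\zeta_i}$ onto the generic line through $(e_i,c_i)$ in $\PP^{n-1}\times\{c_i\}$. By generality, $B$ has codimension at least two in this hypersurface and does not contain $(e_i,c_i)$. So the generic line avoids $B$, and (1) follows.

(2) Work over an algebraic closure of $k(\xi)$, and write $\xi=(a,t_0)$. By generality, all $a_i\neq0$ and $c_i\neq t_0$. Then $\sigma^{-1}$ is regular along the new fibre, and it maps that fibre onto the graph of the rational normal curve
\[ C(t)=\bigl(a_i(t_0-c_i)/(t-c_i)\bigr)_{i}. \]
Changing the coordinates by an element $g$ of the stabilizer of $a$ in ${\rm PGL}_n$ replaces $C$ by $gC$. This stabilizer is transitive on $\PP^{n-1}\setminus\{a\}$. So the condition that the graph of $gC$ pass through a given point with $t\neq t_0$ has codimension at least $n-1$. Since $\dim B\leq n-2$, a general graph meets $B$ only at $\xi$. The stabilizer is also transitive on the nonzero tangent vectors at $a$, which gives the last assertion.
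\end{proof}

\head{Part II: elementary transformations}

Let $A_0,A_1$ be forms of bidegree $(\nu,1)$ whose determinant $\delta(x)$, as linear forms on $\PP^1$, is squarefree. The map $\sigma(x,t)=(x,A_0/A_1)$ is an isomorphism over $\delta\neq0$.

At the generic point $b$ of a component of $\delta=0$, the matrix is equivalent to ${\rm diag}(1,\delta)$. So $\sigma$ blows up the common zero of $A_0,A_1$ in $\pi^{-1}(b)$, and it contracts the strict transform of that fibre to a point $\zeta$. This strict transform is $\ell_\zeta$, and the valuation of the old hypersurface $\pi^{-1}(\bar b)$ is $\ord_\zeta$. If $b\notin\pi(B)$, the old $\varphi$ is regular along the fibre. In that case the new hypersurface $\pi^{-1}(\bar b)$ is contracted by $\varphi$, and $\zeta$ is ordinary.

\head{Part III: removal of the wild divisors}

\begin{proof}[Proof of Proposition \ref{prop-first}]
Let $a(T)\geq0$ be the order along $T$ of a local generator of the canonical sheaf of $Y$ at the centre of $T$. It vanishes exactly when $T$ is visible. We show how to decrease the sum of the $a(T)$ over the wild divisors.

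Choose a centre $\xi$ of a wild divisor whose closure is minimal. Apply a general twist, using Lemma \ref{lem-twist} for the centres of all the divisors that are not visible. No wild divisor is created. Put $V=\bar\xi$ and $b=\pi(\xi)$. By Lemma \ref{lem-twist}(2), $V\to\pi(V)$ is birational. So $\mm_\xi=(\mm_b,y)$ for a suitable affine coordinate $y$ on $\PP^1$ over $\cO_b$. We may assume three further properties.
\begin{itemize}
\item[(a)] If $v=\ord_T$ has centre $\xi$, then $v(\mm_b)=v(\mm_\xi)$. Indeed, the elements of value greater than $v(\mm_\xi)$ form a proper subspace of $\mm_\xi/\mm_\xi^2$. The image of $\mm_b$ is the annihilator of the direction of the fibre, hence a general hyperplane.
\item[(b)] If $\xi'\neq\xi$ is the centre of a divisor that is not visible, then $\pi(\xi')\notin\pi(V)$. For the old centres, $\xi'\notin V$, by minimality in the wild case and by dimension in the tame case. Then Lemma \ref{lem-twist}(2) applies. The new centres $\zeta_i$ project onto the hyperplanes $x_i=0$, and none of these equals $\pi(V)$.
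\item[(c)] If $\codim\xi=2$, the lift of $\varphi$ is regular at the point of $\ell_\xi$ given by the fibre. This excludes only finitely many points of $\ell_\xi$.
\end{itemize}

Let $A_0,A_1$ be general forms of bidegree $(\nu,1)$ vanishing on $V$, with $\nu$ large. They are general sections of a globally generated sheaf on $\PP^{n-1}$. This sheaf equals $\cO(\nu)^2$ outside $\pi(V)$, and its stalk at $b$ is $\cO_b\,y\oplus\mm_b$. Locally,
\[ A_i=\alpha_iy+\beta_i,\quad\beta_i\in\mm_b,\qquad
\delta=\alpha_0\beta_1-\alpha_1\beta_0=\alpha_0A_1-\alpha_1A_0. \]
By generality and (a), we have $\delta\notin\mm_b^2$, and $v(\delta)=v(\mm_\xi)$ for each $v$ as in (a). The last expression for $\delta$ then gives $\min_i v(A_i)=v(\mm_\xi)$.

The variety of singular $2\times2$ matrices is reduced. By Bertini's theorem, $\delta=0$ is therefore reduced outside $\pi(V)$, and so $\delta$ is squarefree. We may also assume that $\delta$ does not vanish at the points $\pi(\xi')$ of (b), nor on any component of $\pi(B)$ other than $\pi(V)$.

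Apply the elementary transformation. For $T$ with centre $\xi$, say with $v(A_1)\leq v(A_0)$, the new fibre coordinate $A_0/A_1$ has derivative $\delta/A_1^2$ with respect to $y$. So $a(T)$ changes by
\[ v(\delta)-2v(A_1)=-v(\mm_\xi)<0. \]
If such a $T$ was tame, it becomes visible. Nothing changes near the other centres $\xi'$.

The only divisors that cease to be visible lie over components of $\delta=0$. By Part II they become tame, except perhaps over $\pi(V)$, when this is a hypersurface. In that case the blown-up point is $\xi$. The map $\varphi$ is regular along the strict transform of $\pi^{-1}(b)$, by Lemma \ref{lem-twist}(2) and (c). This fibre also meets the contracted hypersurface $t=c_0$ at a $k(b)$-point different from $\xi$. So this divisor becomes tame too.

The sum has decreased, and by induction we remove all the wild divisors. Now apply one more twist, and move $c_0$ to infinity, so that $\varphi$ contracts the hypersurface $t=\infty$. Then apply the elementary transformation $t\mapsto t\,l_0(x)/l_1(x)$, with general linear forms $l_0,l_1$. It creates no wild divisor, and now $\varphi$ contracts both $t=\infty$ and $l_1=0$. Their complement is the required $\A^n$.
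\end{proof}

We define $\cP_1=\varphi|_{\A^n}$. Let $M\subset X$ be the complement of the largest open set on which $\cP_1^{-1}$ is an open immersion. Then $\cP_1$ attains every point outside $M$, and every prime divisor contained in $M$ is tame.

\section{Computing the second parametrization}\label{sec-second}

We construct a birational map $\cP_2$ attaining every point of $M$. We proceed in three levels.

\head{First level: collecting the missing points}

Let $\varphi:\A^n\rto X$ be birational, and let $\xi$ be a point of codimension two such that the lift of $\varphi$ is regular along $\ell_\xi$. Consider the varieties with function field $k(\ell_\xi)$ on which this lift is a morphism to $X$. We say that $\xi$ {\sf reaches} $p\in X$ if some smooth one attains $p$. In that case every projective one attains $p$, by (A2) applied to the graph of the birational map between the two.

\begin{lemma}\label{lem-collect}
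There are a birational map $\varphi:\A^n\rto X$ and a finite set $\Sigma$ of points as above such that each point of $M$ is reached by some $\xi\in\Sigma$.
\end{lemma}
\begin{proof}
Stratify $M$ into smooth irreducible subvarieties. By (A2), it suffices to reach their generic points. Start with the map of Proposition \ref{prop-first}, let $\Sigma$ consist of the centres of the tame divisors, and restrict to an affine chart $\A^n\subset Y$ containing $\Sigma$. This deals with the strata of codimension one.

Let $p$ be the generic point of another stratum. Choose $\gamma$ as in Lemma \ref{lem-point}, lying where $\varphi$ is an open immersion. Suppose that its centre is some $\xi\in\Sigma$. Then $\gamma$ lifts to the blow-up, and its centre there gives a $k(p)$-point of $\ell_\xi$ over $p$. So $\xi$ reaches $p$.

Otherwise, the closure $V$ of the centre contains no point of $\Sigma$, because $\dim V\leq\dim\bar p\leq n-2$. Choose a closed point of $\A^n$ in each $\bar\xi\setminus V$, and apply Lemma \ref{lem-point} with these points as families. The open set $U$ contains $\Sigma$, so $\theta^{-1}(\Sigma)$ has the same properties for $\varphi\theta$ as $\Sigma$ has for $\varphi$. Add to it the generic point of $R\times\A^{r-1}\subset R\times\A^r$. This subvariety is smooth of codimension two, and it lies in $\dom(\varphi\theta)$. Its exceptional divisor, a projectivized vector bundle over it, attains $p$.
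\end{proof}

\head{Second level: contraction to a point}

A general linear projection $x:\A^n\to\A^{n-1}$ maps the $\bar\xi$, $\xi\in\Sigma$, birationally onto distinct hypersurfaces. Let $f(x)$ be the product of their equations. Subtract from the last coordinate a rational function of $x$, regular at the generic points of $f=0$, that agrees with it on $\Sigma$. This change is a local isomorphism at $\Sigma$. It gives coordinates $(x,u)$ in which $\Sigma$ is the set of generic points of $\{f=u=0\}$. After a general linear change of $x$, the derivative $f_1=\partial f/\partial x_1$ is coprime to $f$.

Blow up the ideal $(f,u)$. Choose a multiple $h(x)$ of $f_1$, coprime to $f$, such that $\varphi$ is regular along the part $E^\circ$ of the exceptional divisor lying over $h\neq0$. By \cite{Hironaka}, a neighbourhood of $E^\circ$ has a smooth projective compactification $W$ such that the closure $E$ of $E^\circ$ is smooth and the maps
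\[ \varphi:W\to X,\qquad x:W\to\PP^{n-1} \]
are morphisms. By Lemma \ref{lem-collect}, $E\to X$ attains every point of $M$. So it suffices to find a birational map $\A^n\rto W$ attaining every point of $E$.

Put $Q=f-uf_1$, and let $e_1$ be the first coordinate vector. Since $(f(x),u)=(f(x-ue_1),u)$, the formulas
\[ \psi(z,y):\qquad u=f(z)\,y,\quad x=z+ue_1 \]
define a standard chart of the blow-up. Moreover, $f(x-ue_1)\equiv Q$ modulo $u^2$. Hence $\psi$ maps
\[ D=\{(z,y)\in\A^n \mid f(z)=0,\ h(z)\neq0\} \]
isomorphically onto the complement in $E^\circ$ of the section $Q/u=0$. The remainder $N=E\setminus\psi(D)$ is closed, of codimension at least two in $W$.

Let $\hat f$ be the homogenization of $f$ with respect to a new variable $x_0$, and let $\hat h$ be $x_0$ times the homogenization of $h$. Since $E^\circ$ is proper over $\{f=0,\,h\neq0\}$, the set $E\setminus E^\circ$ lies over $\hat h=0$. Consider the effective divisor
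\[ \Delta=(x^*\{\hat f=0\}-E)+x^*\{\hat h=0\}+(\mbox{polar divisor of }u) \]
on $W$. It has no component in common with $E$. Let $m_0$ bound the multiplicity of $\Delta|_E$ at all points of $E$. Choose $m\geq\max\{2m_0+2,\deg f\}$, and put $d=m\deg\hat h-\deg f$. With $x_0=1$, we define
\begin{equation}\label{eq-chi}
H=\prod_{i=0}^{n-1}\bigl(x_i^df+h^m\bigr),\qquad w=\frac{f^3}{Q\,H},\qquad \chi=(wx,\,w):W\rto\A^n.
\end{equation}
The map $\chi$ is birational, because $w$ has degree one in $u$. The next two lemmas describe it near $N$ and near $\psi(D)$.

\begin{lemma}\label{lem-pole}
At each $p\in N$ there is an arc in $\dom\chi$ along which $w$ has a pole.
\end{lemma}
\begin{proof}
{\sf [Case 1]} Let $p\in E^\circ$. Then $u$ and $Q/u$ are part of a regular system of parameters at $p$, while $f/u$ and $H$ are units. So $w$ is a unit times $u^2/(Q/u)$. Take an arc with $u=\tau$ and $Q/u=\tau^3$.

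\medskip\noindent
{\sf [Case 2]} Let $p\in E\setminus E^\circ$. Choose a homogeneous coordinate $x_i$ that does not vanish at $x(p)$, and put $F=\hat f/x_i^{\deg f}$ and $G=\hat h/x_i^{\deg\hat h}$. Write $\widehat\cO_{W,p}=k(p)[[z_0,\ldots,z_c]]$, where $z_0$ is an equation of $E$, and let $J$ be an equation of $\Delta$. Then $F=z_0F_1$, both $F_1$ and $G$ divide $J$, and $G(p)=0$.

Substitute $z_j=a_j\tau$ for $j\geq1$, with general $a_j$. Our functions become series in $(z_0,\tau)$, and $\ord J(0,\tau)\leq m_0$. The series $\Phi=z_0F_1+G^m$ satisfies
\[ \ord\Phi(0,\tau)\geq m>2m_0,\qquad \ord\frac{\partial\Phi}{\partial z_0}(0,\tau)=\ord F_1(0,\tau)\leq m_0. \]
By Hensel's lemma, it has a root $z_0(\tau)$ of order at least $m-m_0>m_0$. This defines an arc at $p$ along which $J\neq0$. Along it we also have $G\neq0$, and so $F=-G^m\neq0$. Thus the arc lies in the open set where $u$ and the affine coordinates $x$ are regular and $f\neq0$. There $1/w=QH/f^3$ is regular. It vanishes on the arc, because the $i$-th factor of $H$ does. A small perturbation, as in (A4), gives the required arc.
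\end{proof}

\begin{lemma}\label{lem-freeze}
Let $\theta:\A^n\rto\A^n$ be birational, regular at the origin, and congruent to the identity modulo $\mm_0^2$. Then $\chi^{-1}\theta\chi\psi$ is regular along $D$ and agrees with $\psi$ on $D$.
\end{lemma}
\begin{proof}
Let $\cO$ be the local ring of $\A^n$ at a point of $D$, and put $\varepsilon=f(z)$. In $\cO$, the functions $u$ and $f(x)$ are multiples of $\varepsilon$, the function $Q$ is $\varepsilon$ times a unit, and $f_1(x),H(x)$ are units. Hence
\begin{equation}\label{eq-w}
w\in\varepsilon f(x)\,\cO\subset\varepsilon^2\cO.
\end{equation}
Write $\theta(wx,w)=(w'x',w')$. This differs from $(wx,w)$ by multiples of $w^2$, so $w'/w\equiv1$ and $x'\equiv x$ modulo $w$. By (\ref{eq-w}), the quotients $f(x')/f(x)$, $H(x')/H(x)$ and $w'/w$ lie in $1+\varepsilon\cO$.

The map $\psi^{-1}\chi^{-1}$ sends $(w'x',w')$ to $(z',y')$, where
\[ Q'=\frac{f(x')^3}{w'H(x')},\qquad u'=\frac{f(x')-Q'}{f_1(x')},\qquad z'=x'-u'e_1,\qquad y'=\frac{u'}{f(z')}. \]
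We obtain $Q'/Q\in1+\varepsilon\cO$. Therefore, modulo $\varepsilon^2$,
\[ f(x')\equiv f(x),\quad Q'\equiv Q,\quad u'\equiv u=\varepsilon y,\quad z'\equiv z,\quad f(z')\equiv\varepsilon. \]
So $y'\in\cO$, and $(z',y')\equiv(z,y)$ modulo $\varepsilon$.
\end{proof}

\head{Third level: covering the remainder}

\begin{proof}[Proof of Theorem \ref{th-two}]
Let $\Omega\subset\A^n$ be a dense open set on which $(\chi\psi)^{-1}$ is an open immersion. By Lemma \ref{lem-pole}, Lemma \ref{lem-covering} applies to $W,\chi,\Omega,N$. For the resulting $\theta$, the birational map $\chi^{-1}\theta\chi\psi$ attains every point of $N$. By Lemma \ref{lem-freeze}, it also attains every point of $\psi(D)$, and hence every point of $E$. Therefore
\[ \cP_2=\varphi\circ\chi^{-1}\circ\theta\circ\chi\circ\psi \]
attains every point of $M$. The other points of $X$ are attained by $\cP_1$.
\end{proof}

\section{Computing a normal parametrization}\label{sec-normal}

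In this section we prove Theorem \ref{th-normal}. Degree $n+1$ follows from Section \ref{sec-covering}. For surfaces, Section \ref{sec-first} and an explicit formula give degree $2$.

\head{Arbitrary dimension}

Write $k(X)=k(t_1,\ldots,t_n)$, and let $\Lambda\in k(s)$ be general of degree $n+1$. It has simple branching, so each of its geometric fibres has at least $n$ points. Put $t_1=\Lambda(s)$. Let $X'$ be a smooth projective model of $k(s,t_2,\ldots,t_n)$ on which both $s$ and the induced map $\kappa:X'\to X$ are morphisms. Over the domain of $t_1:X\rto\PP^1$, the variety $X'$ maps onto the irreducible fibre product of $t_1$ and $\Lambda$. So, outside a set of codimension at least two, the geometric fibres of $\kappa$ have at least $n$ points.

We construct inductively a birational map $\varphi:\A^n\rto X'$, a proper closed set $N\subset X$, and abundant families, given by $\kappa\varphi$, whose bases have union $X\setminus N$. Any birational $\varphi$ starts the induction, since a general point of $X$ has $n+1$ preimages. Let $\eta$ be the generic point of a component of $N$. By (A3), the families satisfy the hypothesis of Lemma \ref{lem-point} for every $p\in X'$ over $\eta$.

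\medskip\noindent{\sf [Case 1]}
Let $\codim\eta\geq2$. Choose $p$ over $\eta$ with $k(p)$ finite over $k(\eta)$. Lemma \ref{lem-point}(3) adds a family with infinite fibres over a dense open subset of $\bar\eta$.

\medskip\noindent{\sf [Case 2]}
Let $\codim\eta=1$. There are finitely many points $p_j$ over $\eta$, all of codimension one. Apply Lemma \ref{lem-point} to them in turn. Suppose that $p_i=\varphi(a_i)$ has already been attained when we come to $p_j$. Then $a_i\notin V$ by (A3). We add a closed point of $\A^n\cap\bar a_i\setminus V$ to the families for that step, so that $p_i$ remains attained. In the end, the image of $\varphi$ contains $\kappa^{-1}(R)$ for a dense open $R\subset\bar\eta$. We may assume that every geometric point of $R$ has at least $n$ preimages. Since $\dim R=n-1$, this gives an abundant family over $R$.

\medskip
In both cases $N$ becomes smaller. By noetherian induction we reach $N=\emptyset$. Then $\kappa\varphi$ is surjective, of degree $n+1$. \qed

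\head{Surfaces}

Let $n=2$. Take $\varphi:Y=\PP^1\times\PP^1\rto X$ from Proposition \ref{prop-first}, and apply one more general twist. Each base point of a birational map of smooth projective surfaces is the image of a curve contracted by the inverse. So all the base points of $\varphi$ are ordinary, and $\varphi$ lifts to a morphism on their blow-up $\widetilde Y$.

We now use geometric points. Choose affine coordinates in which the base points $z_i=(x_i,t_i)$, $1\leq i\leq r$, are finite. Definition \ref{def-ordinary}(2) gives Galois-compatible points $q_i\in\widetilde Y$ over the $z_i$, each lying on a curve contracted to a point of $X$. By Lemma \ref{lem-twist}, the $x_i$ are distinct and the direction $q_i$ has finite slope $m_i=dt/dx$. (At the two base points created by the last twist, we take the direction of the contracted curve on which $t$ is constant.)

It suffices to find a map $\rho:\A^2\rto\widetilde Y$ of degree two whose image contains $\widetilde Y\setminus\{q_1,\ldots,q_r\}$. Indeed, the image of $q_i$ in $X$ is also the image of the other points of a contracted curve.

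Let
\[ \Lambda(s)=\frac1{s-1}+\frac1{s+1}. \]
Its fibres are the sets $\{s,-1/s\}$. Put $s_i=x_i+c$ with general $c\in k$, and choose general $\sigma_1,\ldots,\sigma_{2r+1}\in k$. Put $\lambda_i=\Lambda(s_i)$ and $b_j=\Lambda(\sigma_j)$. By generality, $\lambda_i\neq x_i$ and $b_j\neq x_i$. Moreover, the elements of $\Xi=\{1,2,s_i,\sigma_j\}$ are distinct and nonzero, and $ss'\neq-1$ for all $s,s'\in\Xi$. Hence $\Lambda$ is injective and unramified on $\Xi$, and it maps $\A^1\setminus\Xi$ onto $\PP^1$.

Choose $G(x)=\sum_j\mu_j/(x-b_j)$, with $\mu_j\in k\setminus\{0,1\}$, such that
\[ G(x_i)=t_i-\frac1{\lambda_i-x_i},\qquad G'(x_i)=m_i-\frac1{(\lambda_i-x_i)^2}\qquad(1\leq i\leq r). \]
To see that this is possible, note that these are $2r$ Galois-stable linear equations in $2r+1$ unknowns. Any $2r$ columns are independent, because a nonzero rational function of degree at most $2r$ cannot vanish at infinity and have $r$ finite double zeros. So the solutions form a line over $k$ on which no $\mu_j$ is constant.

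Let $f(s)=\prod_i(s-s_i)\prod_j(s-\sigma_j)^2$. By interpolation, choose $g\in\frac1{s-1}+\frac1{s-2}+k[s]$ with
\[ g(s_i)=x_i,\qquad g\equiv b_j+\frac{\mu_j}{\mu_j-1}(\Lambda-b_j)\pmod{(s-\sigma_j)^2}. \]
We define $\rho(s,y)=(x,t)$ by
\begin{equation}\label{eq-rho}
x=g(s)+f(s)\,y,\qquad t=G(x)+\frac1{\Lambda(s)-x}.
\end{equation}
The functions $x$ and $\lambda=x+1/(t-G(x))$ generate $k(Y)$, and $\lambda\circ\rho=\Lambda(s)$. So $\rho$ has degree two. We read off its image line by line.
\begin{itemize}
\item On a line $s\notin\Xi$, the coordinate $x$ takes every finite value. Since $\Lambda(\A^1\setminus\Xi)=\PP^1$, these lines cover all the points of $Y$ with $x\notin\{\infty,b_1,\ldots,b_{2r+1}\}$. Those with $\Lambda(s)\neq b_j$ also give the point $(b_j,\infty)$.
\item Along $s=\sigma_j$ we have $x=b_j$, and
\[ \frac{\mu_j}{x-b_j}+\frac1{\Lambda-x}=\frac{\mu_j(\Lambda-b_j)-(\mu_j-1)(x-b_j)}{(x-b_j)(\Lambda-x)}. \]
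After division by $(s-\sigma_j)^2$, the denominator restricts to a nonzero constant, and the numerator to a polynomial of degree one in $y$. So this line covers the points $(b_j,t)$ with $t$ finite.
\item Along $s=1$ we have $x=\infty$ and $G(x)=0$, while $\Lambda-x$ is regular and of degree one in $y$. This line covers the points $(\infty,t)$ with $t\neq0$. The line $s=2$ is mapped to $(\infty,0)$.
\item At $z_i$, the functions $\lambda-\lambda_i$ and $x-x_i$ are local coordinates. Along $s=s_i$, the quotient $(x-x_i)/(\lambda-\lambda_i)$ is regular and of degree one in $y$. So this line covers the exceptional curve over $z_i$, except for the direction $d\lambda=0$. By the choice of $G'(x_i)$, that direction is $q_i$.
\end{itemize}
Hence $\varphi\rho$ is surjective. This completes the proof of Theorem \ref{th-normal}. \qed

\section{Procedure and Example}\label{sec-example}

We list the steps of the construction. They involve resolution of singularities and general choices, and we make no claim about their complexity.

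\medskip\noindent\underline{\sf Procedure}

\medskip\hspace*{2cm}{\sf [Preparatory steps]}

\smallskip\noindent{\sf [Step 1.]} Resolve $\cP$ to a morphism on a smooth projective variety $X$.

\smallskip\noindent{\sf [Step 2.]} Remove the wild divisors by twists and elementary transformations. This gives $\cP_1$ and $M$ (Section \ref{sec-first}).

\medskip\hspace*{2cm}{\sf [Second parametrization]}

\smallskip\noindent{\sf [Step 3.]} Stratify $M$ and find $\Sigma$ (Lemma \ref{lem-collect}).

\smallskip\noindent{\sf [Step 4.]} Form the chart $\psi$ and the contraction $\chi$ of (\ref{eq-chi}).

\smallskip\noindent{\sf [Step 5.]} Find $\theta$ by Lemma \ref{lem-covering}. Return $\cP_1$ and $\cP_2=\varphi\chi^{-1}\theta\chi\psi$.

\medskip\hspace*{2cm}{\sf [Normal parametrization]}

\smallskip\noindent{\sf [Step 6.]} If $n=2$, twist once more after Step 2, interpolate $G$ and $g$, and compose with (\ref{eq-rho}). If $n\geq3$, carry out the induction of Section \ref{sec-normal}.

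\medskip
The algorithm of \cite{PSV} accepts improper parametrizations, and it classifies by multiplicity all the parameter values that are not base points. So Theorem \ref{th-normal} has the following consequence.

\begin{corollary}\label{cor-sing}
Let $k$ be algebraically closed, and let $\cP$ parametrize a projective surface $\cS\subset\PP^3$. After a change of parameters of degree two, the algorithm of \cite{PSV} yields all the singular points of $\cS$, with their multiplicities and the parameter values that generate them.
\end{corollary}

\begin{example}
Over $\mathbb Q$, consider the proper parametrization
\[ \cP(t,u)=(u:ut^2:t:1+t^2) \]
of the quartic $\cS$ with equation $y_1y_2y_4^2=(y_1+y_2)^2y_3^2$. All the points of the line $y_3=y_4=0$ are double points of $\cS$, and $\cP$ misses all of them. Homogenizing the parameters recovers only $(0:1:0:0)$.

The map $\cP$ extends to the normalization $X=\PP^1\times\PP^1\to\cS$. Here no blow-up is needed, and (\ref{eq-rho}) can be used with $G=0$ and $f=1$, in the coordinates $(t,1/u)$. This gives
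\[ \rho(s,y)=\left(y+\frac1{s-1}+\frac1{s-2},\;\;-y+\frac1{s+1}-\frac1{s-2}\right). \]
Since $t+u=2s/(s^2-1)$, the lines with $s\notin\{1,-1,2\}$ cover the finite points of $X$. The lines $s=1$, $s=-1$ and $s=2$ cover $\{\infty\}\times\A^1$, $\A^1\times\{\infty\}$ and $(\infty,\infty)$, respectively. So $\cP\circ\rho$ is normal. The missing double line appears as
\[ (\cP\circ\rho)(-1,y)=\bigl(1:(y-5/6)^2:0:0\bigr),\qquad(\cP\circ\rho)(2,y)=(0:1:0:0). \]

For this surface, the same pencil $t+u$ gives a pair as in Theorem \ref{th-two} without going through Steps 2--5:
\[ \tau_1(s,y)=\left(y+\frac1s,\;-y\right),\qquad
\tau_2(s,y)=\left(y+\frac1{s-1},\;\;1+\frac1s-\frac1{s-1}-y\right). \]
The first map covers $\{\infty\}\times\A^1$ and the finite points with $t+u\neq0$. The second covers the rest of $X$, along $s=-1,0,1$. In each case, rational points come from rational parameter values.

Finally, the preimages in $X$ of the singular rational point $(1:2:0:0)$ are $(\pm\sqrt2,\infty)$. Every parametrization factors through the normalization, so no parametrization over $\mathbb Q$ produces this point from rational parameter values. Thus smoothness is needed in the last assertion of Theorem \ref{th-two}.
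\end{example}

\begin{thebibliography}{99}

\bibitem{AFKKZ} I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch, M. Zaidenberg. Flexible varieties and automorphism groups. {\it Duke Math. J.} 162 (2013), 767--823.

\bibitem{AKZ} I. Arzhantsev, S. Kaliman, M. Zaidenberg. Varieties covered by affine spaces, uniformly rational varieties and their cones. {\it Adv. Math.} 437 (2024), 109449.

\bibitem{BR} C. L. Bajaj, A. V. Royappa. Finite representations of real parametric curves and surfaces. {\it Internat. J. Comput. Geom. Appl.} 5 (1995), 313--326.

\bibitem{Banecki} J. Banecki. Retract rational varieties are uniformly retract rational. arXiv:2411.17892.

\bibitem{BHSV} G. Bodn\'ar, H. Hauser, J. Schicho, O. Villamayor. Plain varieties. {\it Bull. Lond. Math. Soc.} 40 (2008), 965--971.

\bibitem{BB} F. Bogomolov, C. B\"ohning. On uniformly rational varieties. arXiv:1307.0102.

\bibitem{CSSV1} J. Caravantes, J. R. Sendra, D. Sevilla, C. Villarino. On the existence of birational surjective parametrizations of affine surfaces. {\it J. Algebra} 501 (2018), 206--214.

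\bibitem{CSSV2} J. Caravantes, J. R. Sendra, D. Sevilla, C. Villarino. Covering rational surfaces with rational parametrization images. arXiv:2101.07011.

\bibitem{CSSV3} J. Caravantes, J. R. Sendra, D. Sevilla, C. Villarino. A note about rational surfaces as unions of affine planes. arXiv:2203.09107.

\bibitem{GC} X.-S. Gao, S.-C. Chou. On the normal parameterization of curves and surfaces. {\it Internat. J. Comput. Geom. Appl.} 1 (1991), 125--136.

\bibitem{Gromov} M. Gromov. Oka's principle for holomorphic sections of elliptic bundles. {\it J. Amer. Math. Soc.} 2 (1989), 851--897.

\bibitem{Hironaka} H. Hironaka. Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II. {\it Ann. of Math.} 79 (1964), 109--326.

\bibitem{PSV0} S. P\'erez-D\'{\i}az, J. R. Sendra, C. Villarino. A first approach towards normal parametrizations of algebraic surfaces. {\it Internat. J. Algebra Comput.} 20 (2010), 977--990.

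\bibitem{PSV} S. P\'erez-D\'{\i}az, J. R. Sendra, C. Villarino. Computing the singularities of rational surfaces. {\it Math. Comp.} 84 (2015), 1991--2021.

\bibitem{SSV} J. R. Sendra, D. Sevilla, C. Villarino. Covering rational ruled surfaces. arXiv:1406.2140.

\bibitem{Winkelmann} J. Winkelmann. On automorphisms of complements of analytic subsets in $\mathbb C^n$. {\it Math. Z.} 204 (1990), 117--127.

\end{thebibliography}

\end{document}
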